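\documentclass{amsart}

\usepackage{mathtools,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\X}{\mathfrak{X}}

\title[A short proof of Poincar\'e-Bendixson for Bebutov shifts]{A short proof of the Poincar\'e-Bendixson theorem for switched Bebutov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of J.~Bochi and I.D.~Morris: in a switched Bebutov shift on the $2$-sphere or the projective plane, the starting point of a recurrent curve is also the starting point of a preperiodic curve, which can be taken constant if the recurrent curve is injective. The plane graph theory and polygonal approximation of the original proof are replaced by a parity count, which shows that suitably chosen entrances and exits of an injective recurrent curve alternate around a small circle. The proof is self-contained and does not use the Jordan curve theorem. For injective curves on the sphere it also applies under a weaker form of recurrence.
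\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and motivation}

Given real $d\times d$ matrices $A_1,\ldots,A_N$, a \emph{trajectory} of the associated linear switched system is an absolutely continuous curve $x\colon[0,\infty)\to\R^d$ such that
\begin{equation}\label{eq:system}
\dot x(t)=\sum_{i=1}^N u_i(t)A_ix(t)
\end{equation}
almost everywhere, for some \emph{switching law} $(u_1,\ldots,u_N)$ of non-negative measurable functions with sum $1$. The system is \emph{periodically asymptotically stable} if every trajectory with a periodic or constant switching law tends to zero. It is \emph{globally uniformly exponentially stable} if all trajectories obey a common bound $\|x(t)\|\leq Ce^{-\kappa t}\|x(0)\|$ with $\kappa>0$. The theorem studied in this note arose from the following problem.

\begin{question}[{\cite[\S4.10]{ShWiMaWuKi07}}]\label{qu:stability}
Does the first of these two stability properties imply the second?
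\end{question}

The answer is positive for $d\leq2$, and an example of Morris shows that it is negative for $d\geq4$; this history is recounted in \cite[\S1]{BoMo26}. When $d=3$ the problem reduces to finding a closed trajectory on the unit sphere of a certain norm, and so calls for a theorem of Poincar\'e-Bendixson type. The classical theory, surveyed in \cite{Ci12}, does not directly apply, since this sphere need not be smooth and the trajectories on it may branch. Chitour, Gaye and Mason \cite{ChGaMa15} obtained such a theorem under an additional assumption on the matrices. Bochi and Morris \cite{BoMo26} settled the case $d=3$ in full by proving a Poincar\'e-Bendixson theorem for abstract families of continuous curves, which they call switched Bebutov shifts. Our purpose is to give a simpler proof of their theorem, stated below as Theorem~\ref{th:main}.

The main task in \cite{BoMo26} is to show that an injective recurrent curve on $S^2$ contains two small arcs, one leading from near its starting point to near a second point, and the other leading back. In the limit these arcs form a small loop, which the switching property allows one to follow forever. Bochi and Morris fix the second point in advance and find the returning arc by means of a result on the order in which a Jordan curve can visit three disjoint discs \cite[Proposition~2.10]{BoMo26}. That result in turn rests on the approximation of Jordan curves by polygons in general position, on Euler's formula, and on an analysis of the oriented faces of several plane graphs.

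We keep their plan of constructing a small loop, but leave the choice of the second point to the pigeonhole principle. We mark the points at which the curve enters and leaves a small disc on those visits which come close to the centre. These points are paired off by disjoint chords in two different ways, and parity then forces entrances and exits to alternate around the circle. After many visits some exit is therefore close to some entrance, and this gives the two arcs. The only input from plane topology is that disjoint paths across a disc have disjoint chords, which we prove in a few lines. The dynamical part of the argument is also shortened. By working with curves which have arbitrarily long pasts we need only one loop, where \cite{BoMo26} assembles a sequence of loops with varying periods, and for the projective plane we lift a single curve in place of the whole shift.

The individual devices have precedents. The parity property of disjoint chords is a basic fact in the theory of meanders: see for example \cite[\S2.1]{KaLi15}. Closing up a trajectory at a closest return to its starting point is a step both in \cite{BoMo26} and in Bright's short proof \cite{Br13} that minimal sets of planar differential equations are trivial. Bright, developing an idea from \cite{ArBr10}, uses the divergence theorem to bound the net displacement of a trajectory inside a disc by the circumference of the disc. Our alternation argument plays a comparable role for curves which are merely continuous.

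The whole proof is contained in \S\ref{se:main}. In \S\ref{se:app} we recall how the theorem answers Question~\ref{qu:stability} in dimension three, and in \S\ref{se:general} we note an extension which the new proof provides.

\section{The Poincar\'e-Bendixson theorem for switched Bebutov shifts}\label{se:main}

\subsection{Principal definitions and results}

For a compact metrisable space $Z$ we give $C([0,\infty),Z)$ the compact-open topology, that is, the metrisable topology of uniform convergence on bounded intervals. The shift semiflow on this space is $(\sigma^\tau\phi)(t)\coloneqq\phi(\tau+t)$.

\begin{definition}[{\cite[Definitions 2.1 and 2.3]{BoMo26}}]\label{de:shift}
A set $\X\subseteq C([0,\infty),Z)$ is a \emph{$Z$-valued switched Bebutov shift} if:
\begin{enumerate}[(i)]
\item $\X$ is compact;
\item $\sigma^\tau\X\subseteq\X$ for every $\tau\geq0$;
\item whenever $\phi_1,\phi_2\in\X$ agree at a time $\tau>0$, the curve which equals $\phi_1$ on $[0,\tau]$ and $\phi_2$ on $[\tau,\infty)$ belongs to $\X$.
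\end{enumerate}
\end{definition}

A curve $\phi$ is \emph{recurrent} if $\sigma^{\tau_n}\phi\to\phi$ for some sequence $\tau_n\to\infty$, and \emph{preperiodic} if $\sigma^s\phi=\sigma^t\phi$ for some $t>s\geq0$. We write $\omega(\phi)\coloneqq\bigcap_{T\geq0}\overline{\phi([T,\infty))}$.

\begin{theorem}[{Bochi and Morris \cite[Theorem 2.4]{BoMo26}}]\label{th:main}
Suppose that the compact space $Z$ embeds in $S^2$ or in $\RP^2$, and let $\phi$ be a recurrent element of a $Z$-valued switched Bebutov shift $\X$. Then $\X$ contains a preperiodic curve $\chi$ with $\chi(0)=\phi(0)$. If $\phi$ is injective, then $\X$ contains the constant curve with value $\phi(0)$.
\end{theorem}

The geometric content of the proof is the following statement about a single curve. We identify $S^2$ with $\C\cup\{\infty\}$ by stereographic projection.

\begin{theorem}\label{th:arcs}
Let $\phi\colon[0,\infty)\to\C\cup\{\infty\}$ be continuous and injective, with $\phi(0)=0\in\omega(\phi)$. Let $0<\varepsilon<\delta$, and suppose that $|\phi(t)|>\delta$ for arbitrarily large $t$. Then there are intervals $[t_1,t_2]$ and $[t_3,t_4]$, on both of which $|\phi|\leq\delta$, such that
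\[
|\phi(t_1)|=|\phi(t_4)|=\varepsilon,\qquad
|\phi(t_2)|=|\phi(t_3)|=\delta,\qquad
|\phi(t_2)-\phi(t_3)|<\varepsilon .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{th:arcs} implies the corresponding statement \cite[Theorem~2.8]{BoMo26}. Indeed, if $\phi$ is injective and recurrent then every value of $\phi$ lies in $\omega(\phi)$, so our hypotheses hold for $\sigma^T\phi$ and all small $\delta$ once the origin is placed at $x_1\coloneqq\phi(T)$. The second point $x_2$ of that statement can be any limit point of the points $\phi(T+t_2)$ as $\varepsilon\to0$.
\end{remark}

We prove two elementary facts about chords in \S\ref{ss:chords}, deduce Theorem~\ref{th:arcs} in \S\ref{ss:arcs}, and deduce Theorem~\ref{th:main} in \S\ref{ss:main}.

\subsection{A little plane topology}\label{ss:chords}

If a path in a closed round disc joins two distinct boundary points, its \emph{chord} is the closed straight segment with the same endpoints. Both of the following lemmas are well known. A version of the first for rectangles appears in \cite{Ma84}, and the proof given here is a form of the usual winding number argument.

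\begin{lemma}\label{le:straighten}
Let $f,g\colon[0,1]\to\Delta$ be paths in a closed round disc $\Delta\subset\C$, each joining two distinct points of $\partial\Delta$. If their images are disjoint, then so are their chords.
\end{lemma}

\begin{proof}
Suppose that the chords meet. After reversing $g$ if necessary, the points $f(0),g(0),f(1),g(1)$ are the vertices of a convex quadrilateral in anticlockwise order. The function $g(t)-f(s)$ has no zero on the square $[0,1]^2$, so it has a continuous argument $\theta(s,t)$. Follow the boundary of the square through $(0,0)$, $(0,1)$, $(1,1)$, $(1,0)$ and back to $(0,0)$. On each side, one of the two points $f(s),g(t)$ rests at a vertex $v$ of the quadrilateral, while the other travels from the vertex following $v$ to the vertex preceding $v$. The moving point stays in $\Delta\smallsetminus\{v\}$, which lies strictly on one side of the tangent line at $v$, so the change in $\theta$ is exactly the interior angle at $v$. Thus $\theta$ has a positive increment on all four sides, which is impossible.
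\end{proof}

\begin{lemma}\label{le:parity}
Let the endpoints of finitely many pairwise disjoint chords be coloured black and white alternately around the circle. Then each chord has one end of each colour.
\end{lemma}

\begin{proof}
The endpoints lying strictly on one side of a given chord are paired among themselves by the other chords, so their number is even.
\end{proof}

\subsection{Proof of Theorem~\ref{th:arcs}}\label{ss:arcs}

Let $D\coloneqq\{|z|\leq\delta\}$. Since $\phi$ is outside $D$ at arbitrarily large times, the connected components of $\phi^{-1}(D)$ are compact intervals. Their endpoints, other than the time $0$, are mapped to $\partial D$. Call a component a \emph{visit} if $|\phi|<\varepsilon$ somewhere on it. There are infinitely many visits because $0\in\omega(\phi)$. During each of them $|\phi|$ varies by more than $\delta-\varepsilon$, so by uniform continuity a bounded interval contains only finitely many. We may therefore list the visits as $[a_k,b_k]$ with $0=a_0<b_0<a_1<b_1<\cdots$. By injectivity, the \emph{entrances} $p_k\coloneqq\phi(a_k)$ for $k\geq1$ and the \emph{exits} $q_k\coloneqq\phi(b_k)$ for $k\geq0$ are distinct points of $\partial D$.

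For $k\geq1$ let $m_k$ be the minimum of $|\phi|$ on $[a_k,b_k]$. These numbers are positive by injectivity, and their infimum is zero since $0\in\omega(\phi)$. We can thus choose $n>\pi\delta/\varepsilon$ such that $m_n<m_k$ whenever $1\leq k<n$. Colour the $2n$ points
\begin{equation}\label{eq:list}
q_0,\ p_1,\ q_1,\ p_2,\ \ldots,\ q_{n-1},\ p_n
\end{equation}
black and white alternately in the order in which they occur around $\partial D$. We will pair off these points by disjoint paths in $D$ in two ways.

\emph{First pairing: $p_k$ with $q_k$ for $1\leq k<n$, and $p_n$ with $q_0$.} The arcs $\phi([a_k,b_k])$ for $0\leq k\leq n$ are pairwise disjoint and lie in $D$. Those with $1\leq k<n$ join $p_k$ to $q_k$ and miss the disc $\{|z|\leq m_n\}$. The remaining two arcs both meet this disc, so their union with it contains the required path from $p_n$ to $q_0$.

\emph{Second pairing: $q_{k-1}$ with $p_k$ for $1\leq k\leq n$.} Let $a_k'$ and $b_k'$ be the first and last times in $[a_k,b_k]$ at which $|\phi|=\varepsilon$. For $k\geq1$ we have $a_k'<b_k'$, so the arcs
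\[
E_k\coloneqq\phi([b_{k-1}',a_k']),\qquad 1\leq k\leq n,
\]
are pairwise disjoint. Since $|\phi|\geq\varepsilon$ between consecutive visits, they lie in $\{\varepsilon\leq|z|\leq\infty\}$. Inversion in the circle $|z|=\varepsilon$ fixes their endpoints and carries them to disjoint paths in $\{|z|\leq\varepsilon\}$. By Lemma~\ref{le:straighten} the chords $C_k$ joining $\phi(b_{k-1}')$ to $\phi(a_k')$ are therefore pairwise disjoint. Apart from their endpoints these chords lie in $\{|z|<\varepsilon\}$, so the sets $E_k\cup C_k$ are pairwise disjoint too. The subset
\[
\phi([b_{k-1}',b_{k-1}])\cup C_k\cup\phi([a_k,a_k'])
\]
of $E_k\cup C_k$ is the required path in $D$ from $q_{k-1}$ to $p_k$.

Any two consecutive terms of \eqref{eq:list} are partners in one of the two pairings, so by Lemmas~\ref{le:straighten} and~\ref{le:parity} they have different colours. Hence the exits in \eqref{eq:list} all have one colour and the entrances all have the other: that is, they alternate around $\partial D$. The shortest of the $2n$ arcs into which they cut $\partial D$ therefore joins an exit $q_j$ to an entrance $p_k$, and $|q_j-p_k|\leq\pi\delta/n<\varepsilon$. The intervals $[t_1,t_2]\coloneqq[b_j',b_j]$ and $[t_3,t_4]\coloneqq[a_k,a_k']$ have the stated properties. \qed

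\subsection{Proof of Theorem~\ref{th:main}}\label{ss:main}

Axiom (iii) joins two curves only when they reach the same point at the same time. To remove this restriction we work in
\[
\X_\infty\coloneqq\bigcap_{\tau\geq0}\sigma^\tau\X .
\]
Each set $\sigma^\tau\X$ is compact and shift-invariant, and contains $\sigma^t\phi$ for all $t\geq\tau$. Hence $\X_\infty$ is compact and shift-invariant, and contains every limit point of $\sigma^t\phi$ as $t\to\infty$. In particular the recurrent curve $\phi$ and all of its shifts belong to $\X_\infty$. By a \emph{segment} we mean the restriction of an element of $\X_\infty$ to an interval $[0,s]$ with $s>0$. The next lemma combines the ideas of \cite[Lemmas 2.19 and 2.20]{BoMo26}.

\begin{lemma}\label{le:concatenate}
Let $\gamma_1,\gamma_2,\ldots$ be segments with infinite total duration, each of which ends at the point where the next begins. Then their concatenation belongs to $\X$.
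\end{lemma}

\begin{proof}
Suppose that $\psi_n\in\X$ begins by running through $\gamma_1,\ldots,\gamma_n$, finishing at time $\tau$; for $n=1$ such a curve exists by definition. Since $\X_\infty\subseteq\sigma^\tau\X$, there is $\xi\in\X$ such that $\sigma^\tau\xi$ begins with $\gamma_{n+1}$. Switching from $\psi_n$ to $\xi$ at time $\tau$ gives $\psi_{n+1}$. The curves $\psi_n$ converge to the concatenation, and $\X$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} when $\phi$ is not injective]
Suppose that $\phi(s)=\phi(t)$ with $s<t$. By Lemma~\ref{le:concatenate} we may take $\chi$ to be $\phi|_{[0,t]}$ followed by infinitely many copies of $(\sigma^s\phi)|_{[0,t-s]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} when $\phi$ is injective]
Regard $Z$ as a subset of $M$, where $M$ is $S^2$ or $\RP^2$, and let $P\colon S^2\to M$ be the identity or the standard double cover respectively. Lift $\phi$ to a continuous curve $\hat\phi$ in $S^2$, which is again injective. Choose the stereographic coordinate so that $\hat\phi(0)=0$, with antipode $\infty$, and put $x\coloneqq\phi(0)=P(0)$.

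We first check that $0\in\omega(\hat\phi)$. This is immediate if $M=S^2$. If $M=\RP^2$ we use the antipodal map $\iota$, as in \cite{BoMo26}. Choose $\tau_n\to\infty$ with $\sigma^{\tau_n}\phi\to\phi$. After passing to a subsequence, $\hat\phi(\tau_n)$ tends either to $0$, as desired, or to $\iota(0)$. In the latter case $\sigma^{\tau_n}\hat\phi\to\iota\circ\hat\phi$, because a lift depends continuously on the curve being lifted and on its own starting point. The closed set $\omega(\hat\phi)$ then contains all of the points $\iota(\hat\phi(\tau_m))$, and hence also their limit $0$.

Suppose for a contradiction that the constant curve $x$ is not in $\X$. Since $\X$ is closed there exist $\delta,r>0$ such that, with $K\coloneqq P(\{|z|\leq\delta\})$,
\begin{equation}\label{eq:escape}
\text{no element of $\X$ maps $[0,r]$ into $K$.}
\end{equation}
By shift-invariance, every closed interval on which $|\hat\phi|\leq\delta$ has length less than $r$. In particular Theorem~\ref{th:arcs} applies to $\hat\phi$ for every $\varepsilon\in(0,\delta)$, and the intervals $[t_1,t_2]$ and $[t_3,t_4]$ which it provides have length less than $r$. By compactness there is a sequence of values $\varepsilon\to0$ along which
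\[
\sigma^{t_1}\phi\to\alpha,\qquad \sigma^{t_3}\phi\to\beta,\qquad
t_2-t_1\to s,\qquad t_4-t_3\to s',\qquad \hat\phi(t_2)\to w,
\]
where $\alpha,\beta\in\X_\infty$ and $|w|=\delta$. In the limit the conclusions of Theorem~\ref{th:arcs} give
\[
\alpha(0)=\beta(s')=x,\qquad \alpha(s)=\beta(0)=P(w),\qquad
\alpha([0,s])\cup\beta([0,s'])\subseteq K .
\]
As $w\notin\{0,\infty\}$ we have $P(w)\neq x$, so $s$ and $s'$ are positive. By Lemma~\ref{le:concatenate} the curve which runs through $\alpha|_{[0,s]}$ and $\beta|_{[0,s']}$ alternately forever belongs to $\X$. It never leaves $K$, contradicting \eqref{eq:escape}.
\end{proof}

\section{Applications}\label{se:app}

The results of \cite[\S3]{BoMo26} on semiflows, switched vector fields and stability use the plane topology of that article only through Theorem~\ref{th:main}, so they all inherit the present simplification. As an illustration we recover the answer to Question~\ref{qu:stability} in low dimensions, by the route outlined in \cite[\S1]{BoMo26}.

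Let $\Lambda\coloneqq\lim_{t\to\infty}\frac1t\log\sup\|x(t)\|$, where the supremum is over trajectories of \eqref{eq:system} with $\|x(0)\|=1$. The limit exists by subadditivity, and global uniform exponential stability is equivalent to $\Lambda<0$. We use the following theorem of Barabanov \cite{Ba88} (see also \cite{ChGaMa15}): if $\Lambda=0$ and the matrices $A_i$ have no common invariant subspace other than $\{0\}$ and $\R^d$, then there is a norm on $\R^d$ such that every vector is the starting point of a trajectory of constant norm.

\begin{theorem}[{\cite[Theorem 3.9]{BoMo26}}]
Question~\ref{qu:stability} has a positive answer when $d\leq3$.
\end{theorem}

\begin{proof}
Let the system be periodically asymptotically stable. If there is a common invariant subspace $V$ other than $\{0\}$ and $\R^d$, then the systems induced on $V$ and on $\R^d/V$ are also periodically asymptotically stable, and the result follows by induction on $d$ and variation of constants. Suppose instead that there is no such subspace and that $\Lambda\geq0$. Replacing each $A_i$ with $A_i-\Lambda I$ multiplies trajectories by $e^{-\Lambda t}$, so we may assume that $\Lambda=0$.

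Let $Z$ be the unit sphere of Barabanov's norm, which embeds in $S^2$, and let $\X$ be the nonempty set of trajectories with values in $Z$. Axioms (ii) and (iii) are clear. The elements of $\X$ have a common Lipschitz constant, so every sequence in $\X$ has a subsequence which converges locally uniformly and whose switching laws converge weak-$*$ in $L^\infty$. Passing to the limit in the integrated form of \eqref{eq:system} proves (i). By Birkhoff's recurrence theorem $\X$ has a recurrent element, so Theorem~\ref{th:main} gives $\chi\in\X$ and $s<t$ with $\chi(s)=\chi(t)$. Repeating the switching law used by $\chi$ on $[s,t]$ produces a nonzero periodic trajectory with a periodic switching law, which is a contradiction.
\end{proof}

\section{Generalisations and directions for future work}\label{se:general}

Theorem~\ref{th:arcs} asks only that the curve should return near its starting point, and not that it should then follow its initial arc. This allows the recurrence hypothesis to be weakened on the sphere.

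\begin{proposition}
Let $\X$ be a switched Bebutov shift with values in a compact subset of $S^2$. If $\phi\in\X$ is injective and $\phi(0)\in\omega(\phi)$, then $\X$ contains the constant curve with value $\phi(0)$.
\end{proposition}

\begin{proof}
The argument of \S\ref{ss:main} applies with $\hat\phi=\phi$, provided that the limits $\alpha,\beta\in\X$ can still be placed in $\X_\infty$. It suffices to arrange that $t_1,t_3\to\infty$ as $\varepsilon\to0$. In \S\ref{ss:arcs} take $n>1+\pi\delta/\varepsilon$, and at the last step choose the shortest of the $2n-2$ arcs of $\partial D$ which do not end at $q_0$. Then $t_1$ and $t_4$ exceed $b_0$, a positive time which does not depend on $\varepsilon$. By injectivity $|\phi|$ is bounded away from zero on each interval $[b_0,T]$, while $|\phi(t_1)|=|\phi(t_4)|=\varepsilon$. Hence $t_1,t_4\to\infty$, and $t_3>t_4-r$ tends to infinity as well.
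\end{proof}

The global topology of the sphere enters the proof of Theorem~\ref{th:arcs} only in the second pairing, where we use the fact that the outside of the circle $|z|=\varepsilon$ is again a disc. Some such input is necessary, since an irrational linear flow shows that Theorem~\ref{th:main} fails on the torus. On the Klein bottle, however, every recurrent orbit of a continuous flow is periodic or stationary by a theorem of Markley \cite{Ma69}. This suggests a problem which the present argument does not decide.

\begin{question}
Does Theorem~\ref{th:main} remain true when $Z$ is a compact subset of the Klein bottle?
\end{question}

\end{document}
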